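\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\EWp}{\mathbb E^{\rm WP}_g}
\newcommand{\PWp}{\operatorname{Prob}^{\rm WP}_g}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Mg}{\mathcal M_g}
\newcommand{\Wg}{\mathcal W_g}
\newcommand{\Vc}{\mathcal V_{T,L}}
\newcommand{\one}{\mathbf 1_{\Wg}}
\newcommand{\SigGOE}{\Sigma^2_{\rm GOE}}
\newcommand{\intinf}{\int_{-\infty}^\infty}

\begin{document}

\title[A short proof of almost sure GOE fluctuations]{A short proof of almost sure GOE fluctuations for hyperbolic surfaces of high genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rudnick and Wigman proved that, on a Weil--Petersson random hyperbolic surface of large genus, the energy variance of a smooth linear statistic of the Laplace spectrum is close to the GOE value with high probability. We give a short proof of their theorem. It bounds the deviation from GOE on an individual surface in terms of the counting function of closed geodesics. The only probabilistic input is the Poisson limit law of Mirzakhani and Petri for the number of geodesics with length in a single interval.
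\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}
Fix an even function $f$ whose Fourier transform $\widehat f(u)=\frac1{2\pi}\intinf f(r)e^{-iur}dr$ is smooth and supported in $[-A,A]$, where $A\ge1$. For a closed hyperbolic surface $X$ of genus $g\ge2$ with Laplace eigenvalues $1/4+r_n^2$, and for $L\ge1$, the linear statistic
\[
N_{L,\tau}(X)=\sum_{n\ge0}\big(f(L(r_n-\tau))+f(L(r_n+\tau))\big)
\]
samples the $r_n$ within distance about $1/L$ of $\tau$. Its fluctuating part is
\[
\widetilde N_{L,\tau}(X)=N_{L,\tau}(X)-2(g-1)\intinf f(L(r-\tau))\,r\tanh(\pi r)\,dr .
\]

Draw $X$ from the moduli space $\Mg$ according to the Weil--Petersson probability measure. Rudnick \cite{RGOE} showed that for fixed $\tau>0$, as $g\to\infty$ and then $L\to\infty$, the variance of $\widetilde N_{L,\tau}$ over $\Mg$ tends to the value for the Gaussian Orthogonal Ensemble,
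\[
\SigGOE(f)=2\intinf|x|\,|\widehat f(x)|^2dx .
\]

One can instead fix the surface and vary $\tau$. Take an even probability density $\omega$ such that $\widehat\omega(\xi)=\intinf\omega(t)e^{-i\xi t}dt$ is supported in $[-1,1]$, and put
\[
\E_T[G]=\frac1T\intinf G(\tau)\,\omega\Big(\frac\tau T\Big)d\tau,
\qquad
\Var_T(G)=\E_T\big[|G-\E_T[G]|^2\big].
\]
The energy variance of $X$ is $\Vc(X)=\Var_T(\widetilde N_{L,\tau}(X))$. Berry's work \cite{Berry85,Berry86} predicts that on a generic surface it approaches $\SigGOE(f)$. The purpose of this note is to give a simpler proof of the following large genus version of that prediction.

\begin{thm}[Rudnick--Wigman \cite{RW}]\label{thm:main}
For every $\epsilon>0$,
\begin{equation}\label{eq:main}
\lim_{\substack{L,T\to\infty\\ L=o(\log T)}}\limsup_{g\to\infty}
\PWp\big(|\Vc-\SigGOE(f)|>\epsilon\big)=0 .
\end{equation}
\end{thm}

Analogues for other random models are due to Maoz \cite{Maoz} and Moy \cite{Moy24} for random covers, and to Moy \cite{Moy26} for random perturbations of Schr\"odinger operators.

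\subsection{Method of proof}
The proof in \cite{RW} expands $\Vc$ as a sum over two primitive geodesics and two repetition numbers. It transfers this sum to a Poisson point process by the continuous mapping theorem, using a continuity lemma from \cite{RWCLT}. It then estimates the off-diagonal terms, the diagonal terms with repetitions, and the second moment of the remaining diagonal terms, using correlation formulas for the process and a lemma from \cite{RGOE}.

We work with the standard deviation $\Vc^{1/2}$, which obeys the triangle inequality and so lets us treat one repetition number $k$ at a time. With high probability the relevant lengths are $1/T$ apart, and then for each $k$ the terms of the trace formula are exactly orthogonal. No off-diagonal terms remain, and partial summation expresses each diagonal sum through the counting function of the lengths. We therefore need only the limit law of the number of lengths in one interval. Point processes, joint distributions and the two lemmas just mentioned are not used. The price is a weaker rate of convergence than the one obtained in \cite{RW} for the Poisson model.

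The individual devices are classical. The diagonal approximation is Berry's \cite{Berry85}, and the separate treatment of prime powers in mean square is familiar from Selberg's work on the zeta function \cite{Selberg}. Rudnick \cite{RCLT} removed off-diagonal terms for the modular group by combining the spacing of the lengths with the compact support of $\widehat\omega$. The idea of deducing Theorem~\ref{thm:main} from the theorem of Mirzakhani and Petri \cite{MP} is taken from \cite{RW}.

\section{Outline of the proof}

Throughout, $L,T\ge1$, $R=AL$ and $\Sigma=\SigGOE(f)^{1/2}$. Implied constants depend only on $f$ and $A$.

\begin{notation}
\begin{enumerate}[i.)]
\item Let $\ell_1\le\ell_2\le\cdots$ be the lengths of the primitive unoriented closed geodesics of $X$, listed with multiplicity, and set
\[
\Pi(x)=\#\{j\ge1:\ell_j\le x\},\qquad
\nu(x)=\int_0^x\frac{2\sinh^2(t/2)}{t}\,dt .
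\]
\item Put $\ell_0=0$. We call $X$ \emph{well spaced} if $\ell_j-\ell_{j-1}\ge1/T$ for every $j\ge1$ with $\ell_j\le R$. The well spaced surfaces form a set $\Wg\subset\Mg$, which depends on $L$ and $T$.
\item Let $\Delta_1(x)=|\Pi(x)-\nu(x)|$, let $\Delta_k(x)=\Pi(x/k)$ for $k\ge2$, and set
\[
D_k=\int_0^R\Delta_k(x)\,(1+x)^2e^{-x}dx .
\]
\end{enumerate}
\end{notation}

Note that a well spaced surface satisfies
\begin{equation}\label{eq:trivial}
\ell_1\ge1/T\qquad\text{and}\qquad\Pi(R)\le RT .
\end{equation}

Theorem~\ref{thm:main} follows from two propositions, proved in \S\ref{sec:det} and \S\ref{sec:prob}. The first is deterministic, and the second does not involve the Laplacian.

\begin{prop}\label{prop:det}
Every $X\in\Wg$ satisfies
\[
\big|\Vc(X)^{1/2}-\Sigma\big|\ll\frac1L\sum_{1\le k\le RT}\frac{D_k^{1/2}}{k}.
\]
\end{prop}

\begin{prop}\label{prop:prob}
For fixed $L,T\ge1$ and $k\ge1$,
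\begin{align}
\limsup_{g\to\infty}\PWp(X\notin\Wg)&\ll Re^{2R}/T,\label{eq:gaps}\\
\limsup_{g\to\infty}\EWp\big[\one D_k\big]&\ll1/k^2.\label{eq:Dk}
\end{align}
\end{prop}

\section{Background on the length spectrum}

We quote two results, both also used in \cite{RW}. The first is Selberg's trace formula \cite[Chapter 9]{Buser}. For the test function defining $N_{L,\tau}$ it reads (see \cite{RGOE})
\begin{equation}\label{eq:trace}
\widetilde N_{L,\tau}(X)=\sum_{k\ge1}S_k(\tau),\qquad
S_k(\tau)=\frac2{kL}\sum_{j\ge1}H(k\ell_j)\cos(\tau k\ell_j),
\end{equation}
where
\[
H(x)=\frac{x\,\widehat f(x/L)}{\sinh(x/2)} .
\]
The second is the case of one interval in \cite[Theorem 4.1]{MP}.

\begin{thm}[Mirzakhani--Petri]\label{thm:MP}
Fix $0\le a<b$. As $g\to\infty$, the number of $j\ge1$ with $\ell_j\in[a,b]$ converges in distribution to a Poisson random variable with mean $\nu(b)-\nu(a)$.
\end{thm}

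Since $\nu'(t)=(\cosh t-1)/t$, the mean value theorem gives
\begin{equation}\label{eq:nu}
\nu'(t)\le\sinh t,\qquad\text{and so}\qquad\nu(x)\le\cosh x-1\le x^2e^x .
\end{equation}

\section{Well spaced surfaces: Proof of Proposition \ref{prop:det}}\label{sec:det}

Let $F=|H|^2$, which vanishes for $x\ge R$. The function $x/\sinh(x/2)$ is smooth on $[0,\infty)$, and both it and its derivative are $O((1+x)e^{-x/2})$. The same bound holds for $H$ and $H'$, uniformly in $L\ge1$. Hence
\begin{equation}\label{eq:F'}
|F'(x)|\ll(1+x)^2e^{-x}.
\end{equation}

We have $\E_T[\cos(\tau x)]=\widehat\omega(Tx)$, which is $1$ at $x=0$ and vanishes for $|x|\ge1/T$. So for $x,y\ge1/T$,
\[
\E_T[\cos(\tau x)]=0,\qquad
\E_T[\cos(\tau x)\cos(\tau y)]=
\begin{cases}1/2,&x=y,\\0,&|x-y|\ge1/T.\end{cases}
\]
Let $X\in\Wg$ and fix $k\ge1$. Only lengths $\ell_j\le R$ contribute to $S_k$, and the corresponding frequencies $k\ell_j$ are at least $1/T$ away from $0$ and from each other. Therefore
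\begin{equation}\label{eq:orth}
\Var_T(S_k)=\frac2{k^2L^2}\sum_{j\ge1}F(k\ell_j)
=-\frac2{k^2L^2}\int_0^R\Pi(x/k)F'(x)\,dx ,
\end{equation}
where in the second step we wrote $F(k\ell_j)=-\int_{k\ell_j}^\infty F'(x)\,dx$.

The GOE variance is the same expression with $k=1$ and with $\nu$ in place of $\Pi$. Indeed, $F(x)\nu'(x)=2x|\widehat f(x/L)|^2$ and $\nu(0)=F(R)=0$, so
\begin{equation}\label{eq:GOE}
\Sigma^2=\frac2{L^2}\int_0^RF(x)\nu'(x)\,dx=-\frac2{L^2}\int_0^R\nu(x)F'(x)\,dx .
\end{equation}
From \eqref{eq:F'}, \eqref{eq:orth} and \eqref{eq:GOE} we obtain
\begin{equation}\label{eq:each k}
\big|\Var_T(S_1)-\Sigma^2\big|\ll\frac{D_1}{L^2},\qquad
\Var_T(S_k)\ll\frac{D_k}{k^2L^2}\quad(k\ge2).
\end{equation}

By \eqref{eq:trivial}, $S_k=0$ for $k>RT$. We apply the triangle inequality for the seminorm $\Var_T(\cdot)^{1/2}$ to \eqref{eq:trace}, and use $|a-b|\le|a^2-b^2|^{1/2}$ for $a,b\ge0$, to get
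\[
\big|\Vc(X)^{1/2}-\Sigma\big|\le\big|\Var_T(S_1)-\Sigma^2\big|^{1/2}+\sum_{2\le k\le RT}\Var_T(S_k)^{1/2}.
\]
Inserting \eqref{eq:each k} proves the proposition.\qed

\section{Random surfaces: Proof of Proposition \ref{prop:prob}}\label{sec:prob}

We use three bounds for a Poisson variable $Y$ with mean, and hence variance, $\lambda$:
\[
\Prob(Y\ge1)\le\lambda,\qquad\Prob(Y\ge2)\le\lambda^2/2,\qquad\E|Y-\lambda|\le\lambda^{1/2}.
\]

\subsection{Bounding the probability of a small gap}
Consider the intervals $I_m=[m/T,(m+2)/T]$ for integers $0\le m\le RT$. If $X\notin\Wg$, then either $I_0$ contains a length, or some $I_m$ contains at least two lengths, counted with multiplicity. By \eqref{eq:nu}, the increment of $\nu$ over each $I_m$ is $O(e^R/T)$. The union bound and Theorem~\ref{thm:MP}, applied to each of these finitely many intervals, give
\[
\limsup_{g\to\infty}\PWp(X\notin\Wg)\ll\frac{e^R}T+(RT+1)\frac{e^{2R}}{T^2}\ll\frac{Re^{2R}}T .
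\]
This is \eqref{eq:gaps}.

\subsection{Bounding $D_k$}
Fix $0<x\le R$. By Theorem~\ref{thm:MP}, $\Pi(x/k)$ converges in distribution to a Poisson variable $Y$ with mean $\nu(x/k)$. Write $\Delta_k(x)=\phi(\Pi(x/k))$, where $\phi(n)=|n-\nu(x)|$ if $k=1$ and $\phi(n)=n$ if $k\ge2$. By \eqref{eq:trivial},
\[
\EWp\big[\one\Delta_k(x)\big]\le\sum_{0\le n\le RT}\phi(n)\,\PWp\big(\Pi(x/k)=n\big).
\]
This sum is finite, so it has a limit as $g\to\infty$, and the limit is at most $\E[\phi(Y)]$. By \eqref{eq:nu},
\[
\E[\phi(Y)]\le
\begin{cases}
\nu(x)^{1/2}\le xe^{x/2},&k=1,\\
\nu(x/k)\le k^{-2}x^2e^{x/2},&k\ge2.
\end{cases}
\]
In both cases,
\[
\limsup_{g\to\infty}\EWp\big[\one\Delta_k(x)\big]\le k^{-2}(1+x)^2e^{x/2}.
\]
Moreover $\one\Delta_k(x)\le RT+\nu(R)$ for all $g$ and all $x\le R$. Fubini's theorem and the reverse Fatou lemma on $[0,R]$ therefore yield
\[
\limsup_{g\to\infty}\EWp\big[\one D_k\big]\le\frac1{k^2}\int_0^\infty(1+x)^4e^{-x/2}dx\ll\frac1{k^2}.
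\]
This is \eqref{eq:Dk}.\qed

\section{Concluding the proof of Theorem \ref{thm:main}}

Fix $L,T\ge1$ and take expectations over $\Wg$ in Proposition~\ref{prop:det}. The range of $k$ is finite and independent of $g$, so the Cauchy--Schwarz inequality and \eqref{eq:Dk} give
\[
\limsup_{g\to\infty}\EWp\Big[\one\big|\Vc^{1/2}-\Sigma\big|\Big]\ll\frac1L\sum_{k\ge1}\frac1{k^2}\ll\frac1L .
\]
Given $\epsilon>0$, let $\delta=(\Sigma^2+\epsilon)^{1/2}-\Sigma>0$. If $|\Vc^{1/2}-\Sigma|\le\delta$, then $|\Vc-\Sigma^2|\le\delta(\delta+2\Sigma)=\epsilon$. Using Markov's inequality on $\Wg$ and \eqref{eq:gaps} on its complement, we find
\[
\limsup_{g\to\infty}\PWp\big(|\Vc-\SigGOE(f)|>\epsilon\big)\ll\frac1{\delta L}+\frac{Le^{2AL}}T .
\]
If $L\to\infty$ and $L=o(\log T)$, then $Le^{2AL}=T^{o(1)}$, and both terms tend to zero. This proves \eqref{eq:main}.\qed

\begin{thebibliography}{99}

\bibitem{Berry85}
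Berry, M. V. Semiclassical theory of spectral rigidity. Proc. Roy. Soc. London Ser. A 400 (1985), 229--251.

\bibitem{Berry86}
Berry, M. V. Fluctuations in numbers of energy levels. In: Stochastic processes in classical and quantum systems (Ascona, 1985), Lecture Notes in Phys. 262, Springer, 1986, 47--53.

\bibitem{Buser}
Buser, P. Geometry and spectra of compact Riemann surfaces. Progress in Mathematics 106, Birkh\"auser, 1992.

\bibitem{Maoz}
Maoz, Y. Smooth linear eigenvalue statistics on random covers of compact hyperbolic surfaces -- a central limit theorem and almost sure RMT statistics. arXiv:2310.18663.

\bibitem{MP}
Mirzakhani, M. and Petri, B. Lengths of closed geodesics on random surfaces of large genus. Comment. Math. Helv. 94 (2019), no. 4, 869--889.

\bibitem{Moy24}
Moy, J. Spectral statistics of the Laplacian on random covers of a closed negatively curved surface. arXiv:2408.02808.

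\bibitem{Moy26}
Moy, J. Smooth spectral statistics of random perturbations of Schr\"odinger operators near Anosov energy levels. arXiv:2610.09869.

\bibitem{RCLT}
Rudnick, Z. A central limit theorem for the spectrum of the modular domain. Ann. Henri Poincar\'e 6 (2005), 863--883.

\bibitem{RGOE}
Rudnick, Z. GOE statistics on the moduli space of surfaces of large genus. Geom. Funct. Anal. 33 (2023), no. 6, 1581--1607.

\bibitem{RWCLT}
Rudnick, Z. and Wigman, I. On the Central Limit Theorem for linear eigenvalue statistics on random surfaces of large genus. J. Anal. Math. 151 (2023), no. 1, 293--302.

\bibitem{RW}
Rudnick, Z. and Wigman, I. Almost sure GOE fluctuations of energy levels for hyperbolic surfaces of high genus. Ann. Henri Poincar\'e 26 (2025), no. 6, 2279--2291. arXiv:2301.05964.

\bibitem{Selberg}
Selberg, A. Contributions to the theory of the Riemann zeta-function. Arch. Math. Naturvid. 48 (1946), no. 5, 89--155.

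\end{thebibliography}
\end{document}
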